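\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand\defi[1]{\textit{\color{blue}#1}}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\KK{\mathbb K}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmmain}{Theorem \ref{thm:main}}
\newtheorem*{corempty}{Corollary \ref{cor:empty}}
\newtheorem*{corerase}{Corollary \ref{cor:erase}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Exposed circuits, linear resolutions, and simple homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

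\begin{abstract}
Removing circuits from a $d$-clutter enlarges the circuit ideal $I$ of its complement to an ideal $J$. Dochtermann showed that a single circuit is exposed exactly when $J/I$ has a linear resolution. We extend this to arbitrary sets of circuits. After both ideals are multiplied by new variables, and up to deletion of simplicial ridges, a subclutter can be reached by removing exposed circuits if and only if $J/I$ satisfies a homotopical form of linearity. None of these qualifications can be dropped. As an application we determine which pure complexes can be completed by shelling steps to a skeleton of some simplex. This extends a theorem of Oh beyond shellable complexes and corrects a conjecture of Doolittle, Goeckner, and Lazar. For properly exposed circuits we obtain a characterization in every dimension but one, where it is equivalent to the Andrews--Curtis conjecture.
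\end{abstract}

\maketitle

\section{Introduction}

Chordal graphs can be recognized in several quite different ways. By Fr\"oberg's theorem \cite{Fro}, a graph is chordal exactly when the edge ideal of its complement has a linear resolution. Culbertson, Guralnik, and Stiller \cite{CGS} found a description by local moves. Call an edge \emph{exposed} if only one maximal clique contains it. The chordal graphs are then the graphs that can be reached from a complete graph by removing exposed edges. The connected ones are reached by \emph{erasures}, in which the exposed edge must lie in a triangle.

Dochtermann \cite{Doc} linked the two descriptions, in every degree. For a $d$-clutter $\cC$ on $[n]$, let $I_{\overline\cC}\subset\KK[x_1,\dots,x_n]$ be generated by the squarefree monomials ${\bf x}_e$, where $e$ runs over the $d$-sets that are not circuits.

\begin{thm}[{\cite[Theorem 3.1]{Doc}}]\label{thm:doc}
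A circuit $e$ of a $d$-clutter $\cC$ is exposed if and only if $(I_{\overline\cC}:{\bf x}_e)$ is generated by variables.
\end{thm}

Put $I=I_{\overline\cC}$ and $J=I+\langle{\bf x}_e\rangle$. The algebraic condition says that the cyclic module $J/I$ has a linear resolution. In this form it makes sense when any number of circuits are removed, and it does not refer to an ordering of them. Our goal is the corresponding extension of Theorem \ref{thm:doc}. Iterating the theorem does not provide one, since that only translates an ordering of circuits into an ordering of generators.

For two nested chordal graphs a suitable ordering always exists \cite{CDGS}. In general the naive extension is false, because an ideal with a linear resolution need not have linear quotients. It fails even when both $I$ and $J$ have linear quotients. Indeed, the counterexample of Bolognini and Sentinelli \cite{BS} to Simon's conjecture \cite{Sim} gives a nonempty clutter that has no exposed circuit, although its ideal has linear quotients. Oh \cite{Oh}, building on \cite{GHK}, then showed that Simon's conjecture becomes true when new vertices are allowed. Algebraically this means replacing $I$ by $y_1\cdots y_mI$ for new variables $y_i$. We call the resulting clutter $\cC^{[m]}$ a \emph{stabilization} of $\cC$. We will also use the deletion of \emph{simplicial ridges}, an operation from \cite{BYZ} that leaves the nonlinear Betti numbers unchanged.

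By Hochster's formula, $J/I$ has a linear resolution when certain pairs of links have no homology below the top degree. We call a pair of clutters \emph{homotopy linear} if these pairs of links are connected in the same range, by homotopies that avoid the codimension three skeleton of the smaller link (Definition \ref{def:linear}). Our main result holds for every pair of nested clutters.

\begin{thmmain}
For $d$-clutters $\cD\subset\cC$ on $[n]$ the following are equivalent.
\begin{enumerate}
\item The pair $(\cC,\cD)$ is homotopy linear.
\item For some $m$ there is a clutter that is obtained from $\cC^{[m]}$ by removing exposed circuits, and from $\cD^{[m]}$ by deleting simplicial ridges.
\end{enumerate}
\end{thmmain}

When $\cD=\cC\setminus\{e\}$ these conditions reduce to those of Theorem \ref{thm:doc}. In general they imply that $I_{\overline\cD}/I_{\overline\cC}$ has a linear resolution over every field, and the converse holds when the relevant links are simply connected (Proposition \ref{prop:algebra}). Examples show that neither homology nor ordinary connectivity of the links is enough.

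The case $\cD=\emptyset$ is the setting of Simon's conjecture. The \emph{dual complex} of $\cC$ has as facets the complements of the $d$-sets that are not circuits.

\begin{corempty}
Some stabilization of $\cC$ can be emptied by removing exposed circuits if and only if the link of each face $\sigma$ in the dual complex is $(n-d-|\sigma|-3)$-connected. For $d\le3$ this holds if and only if $\reg I_{\overline\cC}\le d+1$ over every field.
\end{corempty}

For shellable complexes the existence of such a stabilization is Oh's theorem, which comes with a sharp bound on $m$. In our generality there is no computable bound (Proposition \ref{prop:undecidable}). The corollary also determines the pure complexes that have a \emph{shelling extender} in the sense of Doolittle, Goeckner, and Lazar \cite{DGL}. The depth condition that they conjectured to be sufficient has to be supplemented by simple connectivity.

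Dochtermann also described the clutters obtained from a complete clutter by erasures: their ideals have linear quotients and projective dimension less than $n-d$. We give a stable version that makes no reference to linear quotients. In it, \emph{weak saturation} takes the place of the connectivity of a graph.

\begin{corerase}
Let $\cC$ be a $d$-clutter on $[n]$, with $n-d\ge2$ and $n-d\ne4$. Some stabilization of $\cC$ and the complete clutter can be reduced by erasures to a common clutter if and only if $\cC$ satisfies the link condition above, is weakly saturated, and has a clique complex of Euler characteristic $1$. For $n-d=4$ this statement is equivalent to the Andrews--Curtis conjecture.
\end{corerase}

The proofs rest on two known ideas. One is Whitehead's cell trading \cite{Whi,Coh}, which we carry out one link at a time. The other is to enlarge small collapses by duplicating vertices, a variant of the echo and inflation constructions of \cite{BS,Oh}. A different passage from collapses to shellings, through barycentric subdivision, appears in \cite{MST}.

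Section \ref{sec:defs} sets up the language of moves and defines homotopy linearity. Section \ref{sec:main} contains the proof of the main theorem, followed by its algebraic form and examples. Section \ref{sec:apps} treats Simon's conjecture and erasures, and Section \ref{sec:final} lists some questions.

\section{Definitions and basic constructions}\label{sec:defs}

\subsection{Clutters, complexes, and moves}
Throughout, $1\le d\le n$, $V=[n]$ and $r=n-d$. A \defi{$d$-clutter} $\cC$ is a family of $d$-subsets of $V$, its \defi{circuits}. A \defi{clique} is a subset of $V$ all of whose $d$-subsets are circuits. In particular every set with fewer than $d$ elements is a clique. A circuit is \defi{exposed} if it lies in only one maximal clique. If that clique is larger than the circuit, the circuit is \defi{properly exposed} and its removal is an \defi{erasure}. A \defi{ridge} is a $(d-1)$-subset of a circuit, and it is \defi{simplicial} if it lies in only one maximal clique. To \defi{delete} it is to remove all circuits that contain it.

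Simplicial complexes are finite, and the void complex is distinguished from $\{\emptyset\}$. The \defi{size} of a face is its cardinality, and $K^{\le c}$ consists of the faces of $K$ of size at most $c$. We write $\sigma+v$ and $\sigma-v$ for $\sigma\cup\{v\}$ and $\sigma\setminus\{v\}$, $2^F$ for the simplex on $F$, $*$ for the join, and $\st$ for the closed star. The link $\lk_K\sigma$ is void if $\sigma\notin K$. A \defi{fresh} vertex lies outside $V$ and outside all complexes considered so far.

Let $R\subset F$, and suppose that the subsets of $F$ missing from $K$ are exactly those containing $R$. Passing from $K$ to $K\cup2^F$ is then called the \defi{move} $[R,F]$. Its \defi{size} is $|F|$, and the vertices of $F\setminus R$ are \defi{free}. The move is \defi{proper} if it has a free vertex. Otherwise it adds the single face $F$. A \defi{chain} is a sequence of moves, and a \defi{zigzag} is a sequence of moves and inverse moves. Thus a pure complex is shellable when it is reached from the void complex by a chain of moves of equal size. A complex is collapsible when it is reached from the void complex by a nonempty chain of proper moves.

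We use two facts constantly. First, if $R\neq\emptyset$, a move attaches the simplex $F$ along a cone when it is proper, and along its boundary otherwise. Second, a move acts on $\lk\sigma$ as the move $[R\setminus\sigma,F\setminus\sigma]$ if $\sigma\subset F$, and trivially otherwise.

The \defi{dual complex} of $\cC$ is
\[\Gamma=\{\sigma\subset V: V\setminus\sigma\text{ is not a clique}\}.\]
Its facets have size $r$, and it is void if $\cC$ is complete. The following dictionary is in essence contained in \cite{Doc,BF}.

\begin{lemma}\label{lem:dict}
Removing an exposed circuit from $\cC$ amounts to a move $[R,F]$ of size $r$ on $\Gamma$, with $F\subset V$. It is an erasure if and only if the move is proper. Deleting a simplicial ridge amounts to a proper move $[R,F]$ of size $r+1$, after which the face $F$ is discarded.
\end{lemma}

\begin{proof}
Take complements. A set $\rho$ lies in exactly one maximal clique $Q$ if and only if $[V\setminus Q,V\setminus\rho]$ is a move on $\Gamma$. The circuits containing $\rho$ correspond to the faces of size $r$ that this move adds.
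\end{proof}

In particular, by Theorem \ref{thm:doc}, $I_{\overline\cC}$ has linear quotients if and only if $\Gamma$ is shellable.

Let $Y$ be a set of $m$ fresh vertices. The \defi{stabilization} $\cC^{[m]}$ is the $(d+m)$-clutter on $V\cup Y$ whose non-circuits are the sets $e\cup Y$, for the $d$-sets $e\notin\cC$ in $V$. It has the same $r$ and the same dual complex as $\cC$. So stabilizing simply allows the moves to use vertices outside $V$.

\subsection{Circuit ideals and homotopy linear pairs}
A CW pair $(X,A)$ is \defi{$j$-connected} if for $0\le i\le j$ every map $(D^i,\partial D^i)\to(X,A)$ is homotopic, relative to $\partial D^i$, to a map into $A$. A space is $(-1)$-connected if it is nonempty, and every space is $j$-connected for $j\le-2$. For a pair of complexes $(K,L)$ with $L$ void, connectivity means connectivity of the space $|K|$, and homology means reduced homology.

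Let $\cD\subset\cC$ be $d$-clutters. Write $I\subset J$ for the ideals $I_{\overline\cC}\subset I_{\overline\cD}$, and $\Gamma\subset\Delta$ for the dual complexes of $\cC$ and $\cD$. In multidegree $V\setminus\sigma$, the Koszul complex of $I$ is the shifted augmented chain complex of $\lk_\Gamma\sigma$ \cite[Theorem 1.34]{MS}, and likewise for $J$. This gives Hochster's formula
\begin{equation}\label{eq:hochster}
\Tor_i(J/I,\KK)_{V\setminus\sigma}\cong H_{i-1}(\lk_\Delta\sigma,\lk_\Gamma\sigma;\KK).
\end{equation}
Hence $J/I$ has a linear resolution over every field if and only if each pair of links has no integral homology in degrees at most $r-|\sigma|-2$.

To make this condition homotopical, consider any complexes $Z\subset L\subset K$. For a nonempty face $\alpha\in K$, let $P_\alpha$ be the order complex of the poset $\{\beta\in K\setminus Z:\beta\supset\alpha\}$. For a subcomplex $N\subset K$ put
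\[E(N)=\bigcup_{\emptyset\neq\alpha\in N}\langle\alpha\rangle\times P_\alpha,\]
where $\langle\alpha\rangle$ is the closed geometric simplex. One should picture $E(N)$ as a regular neighborhood of $N$ in $K$ from which $Z$ has been removed. The projection $E(N)\to|N|$ has fiber $P_\alpha$ over the interior of $\langle\alpha\rangle$, and $P_\alpha$ is a cone if $\alpha\notin Z$. It follows that $(E(K),E(L))$ has the homology of $(|K|,|L|)$, and also its homotopy type if $Z$ has no vertices.

We say that $(K,L)$ is \defi{$j$-connected off $Z$} if $(E(K),E(L))$ is $j$-connected. If $L$ is void, we mean that $|K|$ is $j$-connected.

\begin{defn}\label{def:linear}
Let $Z=\Gamma^{\le r-3}$. The pair $(\cC,\cD)$ is \defi{homotopy linear} if for every $\sigma\in\Delta$ the pair $(\lk_\Delta\sigma,\lk_\Gamma\sigma)$ is $(r-|\sigma|-2)$-connected off $\lk_Z\sigma$.
\end{defn}

\subsection{Operations on moves}
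We need three operations that carry chains to chains. The first is \defi{truncation}. Skeleta of the simplex on $F\setminus R$ are shellable, so $K\mapsto K^{\le c}$ turns a move of size at least $c$ into a possibly empty chain of moves of size $c$.

The second is \defi{stellar subdivision} at a nonempty set $\alpha$, with a fresh vertex $a$:
\[K_\alpha=\{\beta\in K:\alpha\not\subset\beta\}\cup\{\beta+a:\alpha\not\subset\beta,\ \alpha\cup\beta\in K\}.\]
For a nonvoid $L\subset K$, let $\sd(K,L)$ be the result of subdividing at all faces of $K\setminus L$ in order of decreasing size. Each of its faces outside $L$ contains a fresh vertex. The next lemma is a form of the fact that stellar subdivisions preserve shellability \cite{PB}.

\begin{lemma}\label{lem:stellar}
Stellar subdivision turns a move into a chain of moves of the same size. They are all proper if the original move is.
\end{lemma}

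\begin{proof}
A move $[R,F]$ is unaffected unless $\alpha\subset F$. In that case list $\alpha$ as $u_1,\dots,u_s$, with the elements of $R$ first. Group the added faces according to the first $u_i$ that they omit, and put $U_i=\{u_1,\dots,u_{i-1}\}$. The $i$th group is
\[[(R\setminus\alpha)\cup U_i+a,\ F-u_i+a]\ \text{ if }u_i\in R,\qquad [R\cup U_i,\ F-u_i+a]\ \text{ if }u_i\notin R.\]
Adding the groups in order gives a chain. In the first case the vertices of $F\setminus R$ are free, and in the second case $a$ is free.
\end{proof}

\begin{lemma}\label{lem:straighten}
Let $\mathcal A$ and $\mathcal B$ be the classes of moves of size at least $r$ and at least $r+1$, respectively, or let both be the class of proper moves of size $r$. Suppose there are an $\mathcal A$-chain from $\Gamma$ to $K$ and a $\mathcal B$-zigzag from $K$ to $\Delta$ through complexes containing $\Gamma$. Then some complex $\Sigma$ is reached by an $\mathcal A$-chain from $\Gamma$ and by a $\mathcal B$-chain from $\Delta$.
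\end{lemma}

\begin{proof}
Call $\Sigma$ a witness for $L$ if it is reached by an $\mathcal A$-chain from $\Gamma$ and by a $\mathcal B$-chain from $L$. Then $K$ is its own witness. Let $L\subset L'$ be a move of the zigzag. A witness for $L'$ is a witness for $L$. Conversely, let $\Sigma$ be a witness for $L$. If $L$ is void, then so is $\Gamma$, and $L'$ is its own witness. Otherwise $\Sigma'=\sd(\Sigma,L)$ is a witness for $L$ by Lemma \ref{lem:stellar}, and $\Sigma'\cap L'=L$. The moves from $L$ to $\Sigma'$ can therefore be applied to $L'$, and the move from $L$ to $L'$ can be applied to $\Sigma'$. So $\Sigma'\cup L'$ is a witness for $L'$.
\end{proof}

The third operation is \defi{doubling} a vertex $u$. Fix a \defi{cap} $c\le\infty$ and a fresh vertex $w$. For a complex $K$ with faces of size at most $c$, put
\[K^u=K\cup\{\beta+w:\beta+u\in K,\ |\beta+u|<c\}.\]
Here $\beta$ may contain $u$. If $u$ is not a vertex of $K$, then $K^u=K$.

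\begin{lemma}\label{lem:double}
Doubling $u$ does not affect a move $[R,F]$ with $u\notin F$. If $u\in F$, it turns the move into:
\begin{enumerate}
\item the single move $[R,F+w]$, if $|F|<c$ and $u$ is free;
\item $[R,F]$ followed by $[R-u+w,F+w]$, in which $u$ is free, if $|F|<c$ and $u\in R$;
\item $[R,F]$ followed by proper moves of size $c$, if $|F|=c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u\in F$. Besides $[R,F]$, the added faces are $\gamma+w$ and $\gamma+u+w$, where $R-u\subset\gamma\subset F-u$ and $|\gamma|\le c-2$. This gives (1) and (2). In case (3) the sets $\gamma$ split, as in a truncation, into successive intervals with tops of size $c-2$. Each interval yields a move of size $c$ in which $u$ is free.
\end{proof}

\section{The main theorem and discussion}\label{sec:main}

In this section $\Gamma\subset\Delta$ are the dual complexes of $\cC\supset\cD$, and $Z=\Gamma^{\le r-3}$.

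\begin{thm}\label{thm:main}
For $d$-clutters $\cD\subset\cC$ on $[n]$ the following are equivalent.
\begin{enumerate}
\item The pair $(\cC,\cD)$ is homotopy linear.
\item For some $m$ there is a clutter that is obtained from $\cC^{[m]}$ by removing exposed circuits, and from $\cD^{[m]}$ by deleting simplicial ridges.
\end{enumerate}
\end{thm}

We first show that moves preserve homotopy linearity. This takes two topological lemmas.

\begin{lemma}\label{lem:excision}
Let the CW complex $X'$ be the union of subcomplexes $X$ and $A'$, and put $A=X\cap A'$. Assume that either
\begin{enumerate}
\item[(i)] $(A',A)$ is $2$-connected, or
\item[(ii)] $A'$ arises from $A$ by coning off a nonempty subcomplex with contractible components.
\end{enumerate}
Then $(X,A)$ is $j$-connected if and only if $(X',A')$ is.
\end{lemma}

\begin{proof}
Connectivity always passes from $(X,A)$ to the pushout $(X',A')$. For the converse in case (i), the inclusions $A\subset A'$ and $X\subset X'$ are bijective on $\pi_0$ and $\pi_1$. By excision the two pairs have the same homology with local coefficients. These data determine the connectivity, by the relative Hurewicz theorem on universal covers.

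In case (ii), excision gives $H_i(X,A)=0$ for $i\le j$, which settles $j\le0$. If $j\ge1$, it shows that each component $X_0$ of $X$ contains exactly one component $A_0$ of $A$. Retract $X$ onto $X_0$ by sending the other components to a point of $A_0$. On the base of the cone this map is null-homotopic in $A_0$, so it extends over the cone. Thus $(X_0,A_0)$ is a retract of $(X',A')$, and it is $j$-connected.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $L\subset K$ be nonvoid. For nonempty $\alpha\in K$, let $P_\alpha\subset P'_\alpha$ be complexes that decrease as $\alpha$ grows, and form $E$ and $E'$ from them as above. Assume that each $(P'_\alpha,P_\alpha)$ is $2$-connected, and that both complexes are contractible for $\alpha\notin L$. Then $(E(K),E(L))$ is $j$-connected if and only if $(E'(K),E'(L))$ is.
\end{lemma}

\begin{proof}
We pass from $E$ to $E'$ by attaching $\langle\alpha\rangle\times P'_\alpha$ along $(\partial\langle\alpha\rangle\times P'_\alpha)\cup(\langle\alpha\rangle\times P_\alpha)$, in order of increasing size of $\alpha$. Each step is $2$-connected, and it is a homotopy equivalence if $\alpha\notin L$. So $(E'(L),E(L))$ is $2$-connected, and $E(K)\cup E'(L)$ is a deformation retract of $E'(K)$. Now apply Lemma \ref{lem:excision}(i).
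\end{proof}

From now on complexes may have vertices outside $V$, while $r$ and $Z$ stay fixed. If $Z\subset\Gamma'\subset\Delta'$, we call $(\Delta',\Gamma')$ \defi{good} if it satisfies the condition of Definition \ref{def:linear} for all $\sigma\in\Delta'$ with $\sigma\subset V$. A move is \defi{outer} if it has a free vertex outside $V$. A \defi{weak $c$-move} is a move that is outer or has size at least $c$.

\begin{lemma}\label{lem:invariant}
Whether $(\Delta',\Gamma')$ is good is not changed by
\begin{enumerate}
\item[(a)] a weak $r$-move on $\Gamma'$ that stays inside $\Delta'$, or
\item[(b)] a weak $(r+1)$-move on $\Delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the move be $[R,F]$. Only the conditions at faces $\sigma\subset F\cap V$ can change. Passing to links of $\sigma$ lowers $r$ and all sizes by $|\sigma|$, and keeps outer moves outer. So we may assume $\sigma=\emptyset$.

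Suppose $R=\emptyset$. The move then replaces a void complex by a simplex, and $Z$ is void. The simplex has a vertex unless $r\le0$, in which case there is no condition. So in (b) the new condition holds, and in (a) the old and new conditions both say that $\Delta'$ is $(r-2)$-connected.

Now let $R\ne\emptyset$. We claim that if the move leads from $N\supset Z$ to $N'$, inside any ambient complex, then
\begin{equation}\label{eq:attach}
(E(N'),E(N))\text{ is $(|F|-2)$-connected, and $\infty$-connected if the move is proper.}
\end{equation}
Indeed, for each added face $\alpha$ the complex $P_\alpha$ is contractible and has $F$ as a vertex. By the gluing lemma, $E(N')$ deformation retracts to $E(N)\cup(\langle F\rangle\times\{F\})$. This simplex is attached along a cone if the move is proper, and along its boundary otherwise. This proves \eqref{eq:attach}, which gives (a). It also gives (b) when $\Gamma'$ is void.

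For the rest of (b), let $\Delta''$ be the result of the move. Form $P_\alpha$ and $E$ in $\Delta'$, and form $P'_\alpha$ and $E'$ in $\Delta''$. By \eqref{eq:attach}, $(E'(\Delta''),E'(\Delta'))$ is $(r-1)$-connected. By Lemma \ref{lem:compare} it is therefore enough to show that $(P'_\alpha,P_\alpha)$ is $2$-connected for nonempty $\alpha\in\Delta'$.

We may assume $\alpha\subset F$. Then $P'_\alpha=P_\alpha\cup Q$, where the cone $Q$ is the order complex of $\{\beta\notin Z:\alpha\subset\beta\subset F\}$. The intersection $P_\alpha\cap Q$ is covered by the subcomplexes $Q_x$ spanned by the sets $\beta\subset F-x$, where $x$ runs over the nonempty set $R\setminus\alpha$. The intersection of the $Q_x$ over $x\in T$ is a cone if $F\setminus T\notin Z$, and is empty otherwise. If $|T|\le3$, then $F\setminus T$ has size at least $r-2$ or has a vertex outside $V$, so it is not in $Z$. The nerve thus has a complete $2$-skeleton. Hence $P_\alpha\cap Q$ is simply connected, and $(P'_\alpha,P_\alpha)$ is $2$-connected.
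\end{proof}

Next comes cell trading \cite[\S7]{Coh}. We need a simplicial version, so we include the proof. An \defi{expansion} of $K$ is a complex reached from $K$ by a chain of proper moves in which every added face has a vertex outside $K$. We always take those vertices to be fresh. For example, coning off a collapsible subcomplex with a fresh apex gives an expansion.

\begin{lemma}\label{lem:trade}
Let $(M,L)$ be an $(s-2)$-connected pair of complexes, with $M$ nonvoid. Then some expansion $N$ of $M$ is reached from $L$ by a chain in which each move is proper or has size at least $s$.
\end{lemma}

\begin{proof}
We begin with a claim. Let $A\subset K$ be nonvoid, and let $g$ be a continuous map from the cone over $A$ to $|K|$ that extends the inclusion of $A$. Then some expansion of $K$ contains $w*A$ for a fresh $w$, and the inclusion of $w*A$ is homotopic to $g$ relative to $A$.

To prove the claim we use relative simplicial approximation \cite{Zee}. After applying $\sd(\,\cdot\,,A)$ to the cone sufficiently often, we obtain a complex $B$ and a simplicial map $\varphi\colon B\to K$ homotopic to $g$ relative to $A$. By Lemma \ref{lem:stellar}, $B$ is collapsible. Let $b_1,\dots,b_q$ be its vertices outside $A$, which are fresh. Let $\varphi_i$ fix $b_1,\dots,b_i$ and agree with $\varphi$ on the other vertices. Put $K_0=K$ and
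\[K_i=K_{i-1}\cup\big(b_i*\varphi_{i-1}(\st_Bb_i)\big).\]
The image of the star is a cone, so this is an expansion. The map $\varphi_i\colon B\to K_i$ is simplicial and contiguous to $\varphi_{i-1}$. Thus $B\subset K_q$, and this inclusion is homotopic to $g$ relative to $A$. The expansion $K_q\cup(w*B)$ proves the claim.

We turn to the lemma. If $L$ is void and $M=\{\emptyset\}$, then $s\le0$ and $N=M$ works. If $L$ is void and $M$ has a vertex, replace $L$ by that vertex. So let $L$ be nonvoid. We maintain an expansion $M'$ of $M$, a subcomplex $L'$ reached from $L$ by a chain of the required kind, and a list of moves leading from $L'$ to $M'$. The pair $(M',L')$ is then $(s-2)$-connected. Initially the list adds the faces of $M\setminus L$ one at a time, and we are done when it is empty.

If the first move on the list is proper or has size at least $s$, perform it on $L'$ and drop it from the list. Otherwise it adds a single face $\tau$ of dimension at most $s-2$, which can be deformed into $L'$ relative to $\partial\tau$. By the claim, some expansion $L''$ of $L'$ contains $w*\partial\tau$ in such a way that the sphere $\partial(\tau+w)$ is null-homotopic in $M'\cup L''$. By the claim again, some expansion $M''$ of $M'\cup L''$ contains $v*\partial(\tau+w)$. Note that $\tau+w\notin M''$.

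Let the new $L'$ be the result of the move $[\tau,\tau+w]$ on $L''$. Let the new $M'$ be the result of the move $[\tau+w,\tau+w+v]$ on $M''$. The new list consists of the rest of the old list, then the proper moves from $M'\cup L''$ to $M''$, and then the single face $\tau+w+v$. We have traded $\tau$ for a larger face. So the sum of $\max(0,s-|F|)$ over the improper moves $[F,F]$ on the list has decreased, and the process ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (2), and let $\Sigma$ be the dual complex of the common clutter. The pair $(\Sigma,\Sigma)$ is good. By Lemmas \ref{lem:dict} and \ref{lem:invariant}(a), so is $(\Sigma,\Gamma)$. A ridge deletion is a move of size $r+1$ followed by an inverse move of that size. So $(\Delta,\Gamma)$ is good by Lemma \ref{lem:invariant}(b), and this is (1).

Now assume (1), and start with $(\Delta',\Gamma')=(\Delta,\Gamma)$. We will change $\Gamma'$ by weak $r$-moves, and $\Delta'$ by weak $(r+1)$-moves and their inverses, keeping $\Gamma'\subset\Delta'$, until the two agree. By Lemma \ref{lem:invariant} the pair stays good.

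\smallskip
\emph{Step 1: arranging that $\Delta'\cap2^V=\Gamma$.}
In this step $\Gamma'=\Gamma$. Let $\sigma$ be maximal in $(\Delta'\cap2^V)\setminus\Gamma$, and put $s=r-|\sigma|$. The link $M=\lk_{\Delta'}\sigma$ has no vertex in $V$ and is $(s-2)$-connected. Let $N$ be given by Lemma \ref{lem:trade}, with $L$ void, and let $a$ be fresh.

The moves $[R,F]$ from $M$ to $N$ give outer moves $[R,F\cup\sigma]$ that add $2^\sigma*N$ to $\Delta'$. The moves $[R,F]$ from the void complex to $N$ then give weak $(r+1)$-moves $[R+a,F\cup\sigma+a]$ that add $a*2^\sigma*N$. The faces containing $\sigma$ now fall into the intervals $[\sigma\cup\tau,\sigma\cup\tau+a]$ for $\tau\in N$. We remove them by inverse outer moves, in order of decreasing size. The only effect on $\Delta'\cap2^V$ is the loss of $\sigma$. We repeat this until $\Delta'\cap2^V=\Gamma$, an equality that Step 2 will preserve.

\smallskip
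\emph{Step 2: arranging that $\Gamma'=\Delta'$.}
Let $\Theta\subset\Gamma$ be the complex generated by the sets $\beta\cap V$ for $\beta\in\Delta'\setminus\Gamma'$. If $\Theta$ is void we are done. Otherwise choose a facet $\sigma$ of $\Theta$ and put $s=r-|\sigma|$. We make $\Theta$ smaller, after two preparations.

First we arrange that for each $\rho\in\Gamma\setminus Z$ the link $\lk_{\Gamma'}\rho$ has a vertex and has contractible components. Treat these faces in order of increasing size, noting that $|\rho|\ge r-2$. If the link is $\{\emptyset\}$, then $|\rho|=r$ because $\Gamma$ is pure, and we add the simplex on $\rho+w$ for a fresh $w$. Otherwise, for each component $C$ of the link that has an edge, we add $w*2^\rho*C$ for a fresh $w$. Starting with a spanning tree, we can build $C$ by moves of size at least $2$. So in both cases we use moves of size at least $r+1$. We apply them to both $\Delta'$ and $\Gamma'$, which leaves $\Delta'\setminus\Gamma'$ unchanged. A face treated earlier does not contain $\rho$, so its link changes at most by coning off a cone, and it keeps its homotopy type.

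Second, we replace $\Delta'$ by $\sd(\Delta',\Gamma')$. This is a zigzag of outer moves. Indeed, by Step 1 each subdivided face $\alpha$ has a vertex $u\notin V$. For the current complex $K$, the complex $K\cup(a*\st_K\alpha)$ is reached from $K$ by moves with free vertex $u$, and from $K_\alpha$ by moves with free vertex $a$. Afterwards every face of $\Delta'\setminus\Gamma'$ has a vertex outside $\Gamma'$, and it still meets $V$ in a face of $\Theta$.

Write $\Delta_1$, $\Gamma_1$ and $Z_1$ for the links of $\sigma$ in $\Delta'$, $\Gamma'$ and $Z$. Let $M\subset\Delta_1$ and $L\subset\Gamma_1$ consist of the faces disjoint from $V$. Since $\sigma$ is a facet of $\Theta$,
\[\Delta_1=\Gamma_1\cup M\qquad\text{and}\qquad\Gamma_1\cap M=L.\]

We claim that $(M,L)$ is $(s-2)$-connected. Form $E$ in $\Delta_1$, off $Z_1$. The pair $(E(\Delta_1),E(\Gamma_1))$ is $(s-2)$-connected. It is the pushout of $(E(M),E(L))\simeq(|M|,|L|)$ along $E(L)\subset E(\Gamma_1)$. Up to homotopy, this last inclusion may be formed inside $\Gamma_1$ instead of $\Delta_1$. This is because $P_\alpha$ is the same in both when $\alpha\in Z_1$, and is contractible in both otherwise.

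Now project to the second factor. Over the interior of a chain of faces with least element $\beta$, the fibers of $E(\Gamma_1)$ and $E(L)$ are the simplices on $\beta$ and on $\beta\setminus V$. So the inclusion is equivalent to the inclusion of the order complexes of
\[\{\beta\in\Gamma_1:\beta\not\subset V\}\ \subset\ \{\beta\in\Gamma_1\setminus Z_1:\beta\ne\emptyset\}.\]
Add the missing elements $\beta$ in order of decreasing size. Each one cones off the barycentric subdivision of $\lk_{\Gamma'}(\sigma\cup\beta)$, where $\sigma\cup\beta\in\Gamma\setminus Z$. The claim now follows from the first preparation and repeated use of Lemma \ref{lem:excision}(ii).

Let $N$ be given by Lemma \ref{lem:trade}. As in Step 1, we add $2^\sigma*N$ to $\Delta'$ by outer moves. By the second preparation, no face of $N\setminus L$ lies in $\Gamma'$. The moves $[R,F]$ from $L$ to $N$ therefore give weak $r$-moves $[R,F\cup\sigma]$ that add $2^\sigma*N$ to $\Gamma'$. The set $\Delta'\setminus\Gamma'$ has gained nothing and has lost all its faces containing $\sigma$. Thus $\Theta$ has become smaller, and after finitely many rounds $\Gamma'=\Delta'$.

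\smallskip
\emph{Step 3: enlarging the outer moves.}
We have a chain of weak $r$-moves from $\Gamma$ to some complex $K$. We also have a zigzag of weak $(r+1)$-moves from $K$ to $\Delta$, through complexes containing $\Gamma$. Suppose that the smallest outer move among them has size $p\le r$. Double one of its free vertices $u\notin V$ in all of the complexes, with cap $\infty$. This does not change $\Gamma$ or $\Delta$. By Lemma \ref{lem:double} the chosen move grows, no move shrinks, and each additional move is outer and has size greater than $p$. Repeating this, we arrange that all outer moves have size at least $r+1$.

Lemma \ref{lem:straighten} now gives a complex $\Sigma$ reached from $\Gamma$ by moves of size at least $r$, and from $\Delta$ by moves of size at least $r+1$. Let $Y$ be its set of vertices outside $V$, and put $m=|Y|$. Truncating the first chain at $r$ gives moves of size $r$ from $\Gamma$ to $\Sigma^{\le r}$. By Lemma \ref{lem:dict} these are removals of exposed circuits from $\cC^{[m]}$. Truncate the second chain at $r+1$, and then discard the faces of size $r+1$. Its improper moves disappear, and its proper moves become deletions of simplicial ridges that lead from $\cD^{[m]}$ to the same clutter.
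\end{proof}

We next compare homotopy linearity with its algebraic counterpart.

\begin{prop}\label{prop:algebra}
If $(\cC,\cD)$ is homotopy linear, then $J/I$ has a linear resolution over every field. Moreover:
\begin{enumerate}
\item[(a)] If $\cD=\cC\setminus\{e\}$, then the pair is homotopy linear if and only if $e$ is exposed.
\item[(b)] Suppose that $\lk_\Delta\sigma$ is simply connected for all $\sigma\in\Delta^{\le r-3}$. Then the words `off $\lk_Z\sigma$' can be omitted from Definition \ref{def:linear}.
\item[(c)] Suppose in addition that $\lk_\Gamma\sigma$ is simply connected for all $\sigma\in\Gamma^{\le r-4}$. Then the pair is homotopy linear if and only if $J/I$ has a linear resolution over every field.
\end{enumerate}
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:hochster}. For a single circuit it says that $(I:{\bf x}_e)$ is generated by variables, so $e$ is exposed by Theorem \ref{thm:doc}. Conversely, if $e$ is exposed, then condition (2) of Theorem \ref{thm:main} holds with $m=0$. This proves (a).

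For (b), after passing to links it suffices to treat $\sigma=\emptyset$. Let $\alpha\in Z$ be nonempty. Add to $P_\alpha$ the faces $\beta\in Z$ that strictly contain $\alpha$, in order of decreasing size. Each step cones off a copy of the simply connected complex $\lk_\Delta\beta$, and the result is a subdivision of $\lk_\Delta\alpha$. So $P_\alpha$ is simply connected. Now apply Lemma \ref{lem:compare}, with $P'_\alpha$ the cones obtained by taking $Z$ void. Part (c) follows from (b), \eqref{eq:hochster} and the Hurewicz theorem.
\end{proof}

\begin{example}\label{ex:sharp}
No ingredient of Theorem \ref{thm:main} can be dropped.

Ridge deletions are needed. Let $\cC$ be complete and let $\Delta$ be a triangulated dunce hat. This complex is contractible and has connected vertex links, so the pair is homotopy linear. But $\Delta$ is not shellable, so no $\cD^{[m]}$ is reached from $\cC^{[m]}$.

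Stabilization is needed. Let $\cD$ be empty and let $\Gamma$ be the shellable complex of \cite{BS} that admits no further shelling step on its vertex set. The pair is homotopy linear by Proposition \ref{prop:algebra}(b), but $\cC$ has no exposed circuit.

Homology is not enough. Let $\cD$ be empty and let $\Gamma$ triangulate the Poincar\'e homology sphere, so that $r=4$. By \eqref{eq:hochster}, $J/I$ has a linear resolution over every field. But $\Delta$ is simply connected and $\Gamma$ is not, so $(\Delta,\Gamma)$ is not $2$-connected.
\end{example}

\begin{example}
Ordinary connectivity of the links is not enough either. Let $X$ be a triangulated exterior of a nontrivial knot, and let $A\subset\partial X$ be an annulus around a meridian. Put $\Gamma=v*A$ and $\Delta=X\cup\Gamma$, so that $r=4$. Both complexes are contractible. A face containing $v$ has the same link in both. For any other nonempty face, the link in $\Delta$ is a ball or a sphere, and the link in $\Gamma$ is void or a cone. So each pair of links is $(r-|\sigma|-2)$-connected.

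Suppose that condition (2) held, with common dual complex $\Sigma$. Deleting $v$ turns a move of size $c$ into nothing, or into a move of size at least $c-1$. Hence $\pi_1(A)\to\pi_1(\Sigma-v)$ would be onto, and $\pi_1(X)\to\pi_1(\Sigma-v)$ would be bijective. This is impossible, since the knot group is not cyclic.
\end{example}

\section{Applications: completing shellings, and erasures}\label{sec:apps}

\subsection{Simon's conjecture with extra vertices}
Call $\cC$ \defi{stably removable} if some stabilization of $\cC$ can be reduced to the empty clutter by removing exposed circuits. Equivalently, shelling steps lead from its dual complex $\Gamma$ to the $(r-1)$-skeleton of a simplex, possibly with more vertices.

\begin{cor}\label{cor:empty}
For a $d$-clutter $\cC$ with dual complex $\Gamma$ the following are equivalent.
\begin{enumerate}
\item $\cC$ is stably removable.
\item A chain of moves of size $r$ leads from $\Gamma$ to a shellable complex.
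\item $\lk_\Gamma\sigma$ is $(r-|\sigma|-3)$-connected for every $\sigma\in\Gamma$.
\end{enumerate}
These conditions imply that $\reg I_{\overline\cC}\le d+1$ over every field. For $d\le3$ the converse holds.
\end{cor}

\begin{proof}
Skeleta of simplices are shellable, so (1) implies (2). A move of size $r$ changes the link of an existing face $\sigma$ by a homotopy equivalence or by a cell of dimension $r-|\sigma|-1$. New faces have simplices as links. So (3) is invariant under these moves and their inverses, and (2) implies (3).

Assume (3) and take $\cD=\emptyset$. Then $\Delta$ is a skeleton of a simplex, and $\lk_\Delta\sigma$ is $(r-|\sigma|-2)$-connected. By Proposition \ref{prop:algebra}(b) the pair is homotopy linear. The complex $\Sigma$ provided by Theorem \ref{thm:main} is reached from the shellable complex $\Delta$ by moves of size $r$, by truncation. This gives (2).

To get from (2) to (1) we cone repeatedly, as in \cite{GHK,Oh}. Let $\Sigma$ be shellable on a ground set $U\supset V$, and let $W$ consist of $r$ fresh vertices. Coning with one vertex at a time leads from $\Sigma$ to $\Sigma*2^W$. The moves $[\beta,\beta\cup W]$, for the nonfaces $\beta\subset U$ in order of increasing size, then lead to $2^{U\cup W}$. All these moves have size at least $r$, and we truncate at $r$.

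By Hochster's formula, the regularity bound over every field is the homological version of (3). Equivalently, the Stanley--Reisner ring of $\Gamma$ has depth at least $r-1$ over every field. Suppose that this holds and that $d\le3$. We must show that $\lk_\Gamma\sigma$ is simply connected when $p=r-|\sigma|-1$ is at least $3$. This link has depth at least $p$ and at most $p+4$ vertices. We show by induction on $p\ge3$ that any such complex is simply connected.

For $p=3$, take the $2$-skeleton and remove triangles lying in $\mathbb F_2$-cycles until it is $\mathbb F_2$-acyclic. An $\mathbb F_2$-acyclic complex on at most seven vertices is collapsible \cite{BD}. As it contains the whole $1$-skeleton, the original complex is simply connected. For $p>3$, deleting a vertex lowers the depth by at most one, so the deletion is simply connected. The link of that vertex is connected, and van Kampen's theorem applies.
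\end{proof}

Condition (2) says that $\Gamma$ has a shelling extender. Doolittle, Goeckner, and Lazar conjectured that depth at least $r-1$ over every field suffices for this (\cite[Conjecture 7.2]{DGL}, in the numbering of the arXiv version). For pure complexes, the corollary proves the conjecture when the links of dimension at least three are simply connected, and in particular when $d\le3$. It also shows that this extra hypothesis is necessary, so the Poincar\'e sphere is a counterexample.

The next lemma supplies many further examples.

\begin{lemma}\label{lem:thicken}
From a nonempty $2$-dimensional complex $K$ one can construct a pure $3$-dimensional complex that collapses to $K$ and has connected vertex links.
\end{lemma}

\begin{proof}
We double vertices with cap $4$. The complex $K^u$ collapses to $K$, by pairing $\gamma+w$ with $\gamma+u+w$. In $K^u$ the links of $u$ and $w$ are connected, and the other connected links stay connected. So we first double each original vertex. The facets of $K^u$ of size less than $4$ are the facets of $K$ of that kind which avoid $u$, together with sets $F+w$ for facets $F\ni u$ of $K$. Repeatedly doubling a vertex of a smallest facet therefore makes the complex pure.
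\end{proof}

\begin{prop}\label{prop:undecidable}
For each fixed $r=n-d\ge4$, it is undecidable whether a clutter is stably removable. In particular no computable function of $n$ bounds the least $m$ in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:thicken} to a triangulated presentation complex of a group, and take $r-4$ successive cones. The result satisfies condition (3) of Corollary \ref{cor:empty} if and only if the group is trivial. Triviality of finitely presented groups is undecidable \cite{Rab}. A computable bound on $m$ would reduce the question to a finite search.
\end{proof}

\subsection{Erasures and the Andrews--Curtis conjecture}
A complex \defi{$k$-deforms} to a point if elementary collapses and their inverses transform it into a point through complexes of dimension at most $k$. Equivalently, it is joined to the void complex by a zigzag of proper moves of size at most $k+1$.

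\begin{thm}\label{thm:erase}
Let $\cC$ be a $d$-clutter with nonvoid dual complex $\Gamma$, and let $r\ge2$. The following are equivalent.
\begin{enumerate}
\item For some $m$, a common clutter is obtained by erasures from $\cC^{[m]}$ and from the complete $(d+m)$-clutter on the same vertices.
\item $\cC$ is stably removable, and $\Gamma$ $(r-1)$-deforms to a point.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma \ref{lem:dict} and Corollary \ref{cor:empty} show that (1) implies (2).

Assume (2). We first make all vertex links shellable. For a vertex $v$, the link $\lk_\Gamma v$ satisfies condition (3) of Corollary \ref{cor:empty}, with $r-1$ in place of $r$. So moves $[R,F]$ of size $r-1$ lead from it to a shellable complex $N$. By Lemma \ref{lem:stellar} we may replace $N$ by $\sd(N,\lk_\Gamma v)$. Then the proper moves $[R,F+v]$ of size $r$ add $v*N$ to $\Gamma$, and the link of $v$ becomes $N$. Moves of size $r$ preserve condition (3). They also keep shellable links shellable, and give new vertices shellable links. After treating each original vertex, we reach a complex $\Gamma_1$ all of whose vertex links are shellable.

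For any vertex $u$ of $\Gamma_1$, the doubled complex $\Gamma_1^u$, with cap $r$, is reached from $\Gamma_1$ by proper moves of size $r$. Indeed, a shelling of $(\lk u)^{\le r-2}$ by moves $[R,F]$ gives the moves $[R+w,F+u+w]$. In particular $\Gamma_1^u$ again has shellable vertex links, so the same holds for repeated doubling.

By (2), a zigzag of proper moves of size at most $r$ joins $\Gamma_1$ to the void complex. If its smallest move has size less than $r$, double a free vertex of that move throughout the zigzag, with cap $r$. By Lemma \ref{lem:double} all moves remain proper, and the number of moves of the smallest size decreases. In the end all moves have size $r$. By the previous paragraph, $\Gamma$ is thus joined to the void complex by a zigzag of proper moves of size $r$. Lemma \ref{lem:straighten}, applied with the void complex as the start of the chain, gives (1).
\end{proof}

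A $d$-clutter is \defi{weakly saturated} if its missing $d$-sets can be added one at a time so that each completes a new clique of size $d+1$. A graph is weakly saturated exactly when it is connected.

We use Wall's theorem \cite{Wal} that, for $k\ge3$, a finite contractible complex of dimension at most $k$ $(k+1)$-deforms to a point. See \cite{HM} for the passage between cellular and simplicial deformations. The same assertion for $k=2$ is the \defi{Andrews--Curtis conjecture} \cite{AC} in its geometric form, which corresponds to the stable form for group presentations \cite{Wri}.

\begin{cor}\label{cor:erase}
Let $r=n-d\ge2$ and $r\ne4$. Condition \textup{(1)} of Theorem \ref{thm:erase} holds if and only if $\cC$ is stably removable, is weakly saturated, and has a clique complex of Euler characteristic $1$. For $r=4$ this statement, for all $\cC$, is equivalent to the Andrews--Curtis conjecture.
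\end{cor}

\begin{proof}
The complete clutter satisfies all the conditions, so let $\Gamma$ be nonvoid. The reduced Euler characteristics of $\Gamma$ and of the clique complex agree up to sign. Taking complements, $\cC$ is weakly saturated if and only if $\Gamma$ collapses to a complex of dimension at most $r-2$. Equivalently, every nonempty family of faces of size $r$ has a member with a subset of size $r-1$ that lies in no other member. This property is invariant under $(r-1)$-deformations, and a point has it. So by Theorem \ref{thm:erase} the three conditions are necessary for every $r\ge2$.

Conversely, they imply that $\Gamma$ collapses to an $(r-3)$-connected complex $K$ of dimension at most $r-2$ and Euler characteristic $1$. Such a complex is contractible. It $(r-1)$-deforms to a point: for $r\le3$ because it is a tree, for $r\ge5$ by Wall's theorem, and for $r=4$ if the Andrews--Curtis conjecture holds. Theorem \ref{thm:erase} then gives (1).

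Finally, suppose that the statement holds for $r=4$, and let $K$ be a contractible $2$-complex. Regard the complex $\Gamma$ of Lemma \ref{lem:thicken} as the dual complex of a clutter. That clutter satisfies the three conditions, the first one by Corollary \ref{cor:empty}. By Theorem \ref{thm:erase}, $\Gamma$ $3$-deforms to a point, and hence so does $K$.
\end{proof}

\section{Final remarks}\label{sec:final}

Example \ref{ex:sharp} rules out a purely algebraic form of Theorem \ref{thm:main} in general, but such a form may hold in low degree. We have proved one for $\cD=\emptyset$ and $d\le3$. We do not know the least $d$ for which it fails. Nor do we know whether a pair of graphs is homotopy linear whenever $J/I$ has a linear resolution over every field.

In Proposition \ref{prop:undecidable} the degree $d$ grows with $n$. It would be interesting to know how many new variables are needed when $d$ is fixed. One can also ask for a version of Theorem \ref{thm:erase} for arbitrary pairs of clutters. Apart from the first erasure from a complete clutter, erasures preserve the simple homotopy type of the dual complex. We therefore expect Whitehead torsion to appear in the answer.

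\end{document}
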